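\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Theorem}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Cone}{\operatorname{Cone}}
\numberwithin{equation}{section}

\begin{document}
\title[Joint torsion and homotopy classification]{Joint torsion and the homotopy classification of commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
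\thanks{2020 \emph{Mathematics Subject Classification: Primary 47A13; Secondary 19K56, 47A53, 55R50.}
\emph{Keywords and phrases: Joint torsion, Koszul complex, essential Taylor spectrum, classifying space.}}
\maketitle

\centerline{\textbf{Abstract}}
We classify, up to homotopy, the families of commuting $n$-tuples of Hilbert space operators which are Fredholm at every point of an algebraic curve. For all plane curves, and for a class of complete intersection curves in $\cc^n$, the index class in the compactly supported $K$-theory of the curve is a complete invariant, and every class occurs. The corresponding statement fails for surfaces. When the curve is a union of coordinate axes, the tuples in question are those for which the joint torsion of Carey--Pincus and Kaad is defined. We show that the joint torsion is the determinant of an invariant in odd $K$-theory which, together with the Fredholm indices, classifies families. In particular, the winding numbers of the joint torsion compute the fundamental group of its domain. Up to homotopy there are no other continuous secondary invariants with values in $\cc^*$.

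\tableofcontents

\section{Introduction}
We begin with the invariants which motivate this paper. Let $n \geq 2$ and let $A = (A_1,\ldots,A_n)$ be a commuting tuple of bounded operators on a separable infinite dimensional Hilbert space $H$. Write $K(A)$ for its Koszul complex and $H_\pm(A)$ for the even and odd homology. The tuple is \emph{invertible} when the homology vanishes and \emph{Fredholm} when it is finite dimensional. The primary invariant of a Fredholm tuple is the index $\Ind(A) = \dim H_-(A) - \dim H_+(A)$.

Let $j(A)$ be the tuple obtained by deleting $A_j$. If $j(A)$ is Fredholm, then $A$ is Fredholm of index zero. Moreover, the long exact sequence of the mapping cone of $A_j$ on $K(j(A))$ determines an isomorphism $\det H_+(A) \to \det H_-(A)$. If $i(A)$ is Fredholm too, we have two such isomorphisms. Their quotient, corrected by a sign, is the \emph{joint torsion transition number}
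\[
\tau_{i,j}(A) \in \cc^*
\]
of Kaad \cite{kaad}. For $n=2$ it is the joint torsion of Carey and Pincus \cite{carpinc}. These numbers satisfy $\tau_{i,j}\tau_{j,k} = \tau_{i,k}$, and in the absence of homology they are multiplicative Lefschetz numbers.

\begin{prop}\cite[Theorem 3.4.1]{kaad}\label{lefschetz}
Suppose that $i(A)$ and $j(A)$ are Fredholm and that $A$ is invertible. Then
\[
\tau_{i,j}(A) = \frac{\det\big(A_i|_{H_+(i(A))}\big)}{\det\big(A_i|_{H_-(i(A))}\big)} \cdot
\frac{\det\big(A_j|_{H_-(j(A))}\big)}{\det\big(A_j|_{H_+(j(A))}\big)}.
\]
\end{prop}

Much has since been learnt about the values of the joint torsion. Kaad and Nest proved that it is holomorphic in parameters \cite{kaadnestI} and found a local formula in terms of tame symbols \cite{kaadnestII}. Migler identified it with the determinant invariant of algebraic $K$-theory for pairs commuting modulo the trace class \cite{migler}.

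These results do not say how much the joint torsion knows about the operators. For the index of a single operator, that question is answered by the Atiyah--J\"anich theorem \cite{atiyah}: the index classifies families of Fredholm operators up to homotopy. For the index of a tuple it leads to the deformation problem of Douglas \cite{douglas}, which concerns path components and is studied by Curto \cite{curto} and by Li, Li and Wang \cite{llw}. We ask the question for the secondary invariant:

\emph{Do the indices and the joint torsion account for the topology of the space on which the joint torsion is defined?}

For $2 \leq m \leq n$, let $\C J_m$ be the space of commuting $n$-tuples $A$ such that $1(A),\ldots,m(A)$ are Fredholm, with the norm topology. Thus $\C J_2$ is the domain of $\tau_{1,2}$, and for $n=2$ it consists of all commuting pairs of Fredholm operators. We write $[X,Y]$ for the set of free homotopy classes of maps. To be independent of sign conventions we work with the square of the joint torsion, which is continuous in families by Lemma \ref{continuity}.

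\begin{prop}\label{mainjoint}
Let $X$ be a finite CW complex. There are natural homotopy invariants $\kappa_{i,j}(A) \in K^{-1}(X)$ of families $A : X \to \C J_m$, for $i,j \leq m$, with the following properties.
\begin{enumerate}
\item $\kappa_{i,j} + \kappa_{j,k} = \kappa_{i,k}$.
\item The maps $\tau_{i,j}(A)^2$ and $\big(\det \kappa_{i,j}(A)\big)^2$ from $X$ to $\cc^*$ are homotopic.
\item The index bundles of $1(A),\ldots,m(A)$ and the classes $\kappa_{1,2}(A),\ldots,\kappa_{1,m}(A)$ define a bijection
\[
[X,\C J_m] \longrightarrow K^0(X)^m \times K^{-1}(X)^{m-1}.
\]
\end{enumerate}
\end{prop}

The proof provides an explicit normal form for every family, see \eqref{eq:normal}. For a loop in $\C J_m$, let $\omega_{i,j}$ be half the winding number of $\tau_{i,j}^2$.

\begin{corollary}\label{maincor}
\begin{enumerate}
\item Two tuples lie in the same path component of $\C J_m$ if and only if they have the same indices $\Ind(j(A))$, $j \leq m$. All values occur.
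\item For every base point, $(\omega_{1,2},\ldots,\omega_{1,m}) : \pi_1(\C J_m) \to \zz^{m-1}$ is an isomorphism.
\item Let $\sigma$ be a continuous function from a path component of $\C J_m$ to $\cc^*$. There are unique integers $k_2,\ldots,k_m$ such that $\sigma^2 \prod_j \tau_{1,j}^{-2k_j}$ has a continuous logarithm on every family in this component which is parametrized by a finite CW complex.
\end{enumerate}
\end{corollary}

These statements are the first case of a general principle. The tuple $j(A)$ is Fredholm precisely when $A - \la$ is Fredholm for all $\la$ on the $j$-th coordinate axis. We may replace the axes by other curves.

\begin{definition}\label{admissible}
A curve $F \subseteq \cc^n$ is \emph{admissible} if there is a finite polynomial map $\pi = (w,p_2,\ldots,p_n) : \cc^n \to \cc^n$ such that $F = \{p_2 = \ldots = p_n = 0\}$.
\end{definition}

Here \emph{finite} means that $\cc[z]$ is a finitely generated module over $\cc[w,p]$. No condition is placed on the singularities of $F$. Every algebraic curve in $\cc^2$ is admissible: after a linear change of coordinates its equation is monic in $z_2$, and we take $w = z_1$. The union $F^{(m)}$ of the first $m$ coordinate axes is admissible as well. Indeed, we may take $\pi = (s_1,\ldots,s_m,z_{m+1},\ldots,z_n)$, where the $s_k$ are the elementary symmetric polynomials in $z_1,\ldots,z_m$.

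Let $\C F(F)$ be the space of commuting tuples $A$ such that $A - \la$ is Fredholm for every $\la \in F$. Then $\C J_m = \C F(F^{(m)})$. For a family $A : X \to \C F(F)$, the complexes $K(A(x) - \la)$ are exact for large $\la$. They therefore define an index class $\chi_F(A)$ in the compactly supported $K$-theory of $X \times F$. Classes of this kind are studied in \cite{levy,eschput}. Our main result is that this class determines the family up to homotopy.

\begin{prop}\label{main}
Let $F \subseteq \cc^n$ be an admissible curve and let $X$ be a finite CW complex. Then
\[
\chi_F : [X,\C F(F)] \longrightarrow K^0_c(X \times F)
\]
is a bijection. For every base point,
\[
\pi_k\big(\C F(F)\big) \cong
\begin{cases}
H^2_c(F;\zz) & \text{for } k \text{ even}, \\
H^1_c(F;\zz) & \text{for } k \text{ odd}.
\end{cases}
\]
\end{prop}

For example, for any non-constant polynomial $p$, the commuting pairs with $p(A_1,A_2)$ Fredholm are classified up to deformation by one integer for each irreducible factor of $p$. The restriction to dimension one cannot be dropped. In Section \ref{quadric} we show that $\chi_F$ is not surjective for a quadric surface.

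Let us describe the proof. The commutation relations have to hold exactly along every homotopy, so the usual perturbation arguments are not available. We produce homotopies from exact sequences instead. We first show that every family absorbs a scalar tuple. We then resolve a family by Hilbert modules of two kinds. Those of the first kind have spectrum disjoint from $F$ and are null-homotopic. Those of the second kind are kernels of Toeplitz operators, and their homotopy class depends only on the $K$-theory class of the symbol.

Several ingredients have well known ancestors. The resolution by the Koszul complex of $z - A$ is due to Taylor \cite{taylorII} and underlies the sheaf models of \cite{eschput}. Lemma \ref{rotation} is a parametrized form of an argument of Dadarlat and Eilers \cite{dadeil}. The finite models of Lemma \ref{finite} follow the pattern of \cite{segal,eschput}. Lemma \ref{lattice} is modelled on the localization sequence of algebraic $K$-theory \cite{bass}, and the use of Laurent approximation goes back to Atiyah and Bott \cite{atiyahbott}.

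Two problems remain outside the scope of this paper. We do not know whether Theorem \ref{main} holds for curves which are not admissible. We also do not determine the homotopy type of $\C F(F)$ when $F$ has higher dimension.

\section{Families of commuting tuples}
In this section we collect two sources of homotopies. After fixing our conventions, we show that exact sequences split up to homotopy. In the last subsection we prove the absorption theorem.

We fix an admissible curve $F$, a map $\pi = (w,p)$ as in Definition \ref{admissible}, and a point $\la^0$ in the connected open set $\cc^n \setminus F$. It suffices to prove our theorems when $X$ is a connected finite simplicial complex, and we assume this from now on.

\subsection{Conventions}
We say that $A$ is \emph{$F$-Fredholm}, respectively \emph{$F$-invertible}, if $A - \la$ is Fredholm, respectively invertible, for all $\la \in F$. We use the following standard facts \cite{taylorI,taylorII,curto,eschput}.

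Let $d_A$ be the Koszul differential. Then $A$ is invertible (Fredholm) if and only if $d_A + d_A^*$ is invertible (Fredholm). The Taylor spectrum and the essential Taylor spectrum satisfy the spectral mapping theorem for polynomial maps. Hence $A$ is $F$-invertible ($F$-Fredholm) if and only if the $(n-1)$-tuple $p(A)$ is invertible (Fredholm). If two terms of a short exact sequence of commuting tuples are $F$-invertible ($F$-Fredholm), then so is the third.

A \emph{Hilbert bundle} is the range of a norm continuous family of idempotents on a separable Hilbert space. All bundle maps are norm continuous. A \emph{family} is a Hilbert bundle over $X$ with a commuting $n$-tuple of endomorphisms. By Kuiper's theorem \cite{kuiper}, a Hilbert bundle with infinite dimensional fibres has a trivialization which is unique up to homotopy. An $F$-Fredholm family on such a bundle therefore defines an element of $[X,\C F(F)]$, and isomorphic families define the same element. We write $A \simeq B$ when two families define the same element.

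Let $\ee$ be the scalar tuple $\la^0$ on $H$. Let $M(X)$ be the set of $F$-Fredholm families modulo the relation $A \op \ee \simeq B \op \ee$. This is an abelian monoid under direct sum, with zero element $[\ee]$.

All complexes have finite length. Consider a complex of Hilbert bundles with differential $b$, and put $\Delta = bb^* + b^*b$. If the complex is exact in each fibre, then $b^*\Delta^{-1}$ is a continuous contraction. Applying this to mapping cones, we see that a \emph{quasi-isomorphism}, meaning a chain map which induces isomorphisms on homology in each fibre, is a homotopy equivalence of complexes of Hilbert bundles.

Suppose that a complex over a compact space $Y$ has finite dimensional homology in each fibre and is exact over a closed subset $Y'$. Then it has an Euler class $\chi \in K^0(Y,Y')$. This class is additive in short exact sequences and invariant under homotopies and quasi-isomorphisms \cite{segal}. Applied to $K(A(x)-\la)$, it gives the homomorphism
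\[
\chi_F : M(X) \longrightarrow K^0_c(X \times F).
\]

\subsection{Exact sequences}
\begin{lemma}\label{split}
If $0 \to A' \to A \to A'' \to 0$ is an exact sequence of $F$-Fredholm families, then $[A] = [A'] + [A'']$.
\end{lemma}
\begin{proof}
Up to isomorphism, $A_i$ is an upper triangular matrix with diagonal entries $A_i'$, $A_i''$ and corner $C_i$. Replace each $C_i$ by $sC_i$, for $s \in [0,1]$. The commutation relations are linear in the corners, so they continue to hold. Each of these tuples is an extension of $A''$ by $A'$ and is thus $F$-Fredholm.
\end{proof}

Let $\C K$ be a complex of families, so that the differentials commute with the tuples. Suppose that in each fibre the differentials have closed range and the homology vanishes outside a fixed degree $q$. Then $\Delta$ is invertible in all degrees other than $q$. The projections onto the ranges of $b$ and $b^*$ can be expressed in terms of these inverses, so they are continuous. Hence the cycles $Z_j$, the boundaries $B_j$ and the homology $Z_q/B_q$ are families.

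If $Z_q/B_q$ is isomorphic to $A$, we say that $\C K$ \emph{represents $A$ in degree $q$}. This property is preserved, in both directions, by quasi-isomorphisms which commute with the tuples.

\begin{lemma}\label{euler}
If a complex $\C K$ of $F$-Fredholm families represents $A$ in degree $q$, then
\[
[A] + \sum_{j - q \text{ odd}} [\C K_j] = \sum_{j - q \text{ even}} [\C K_j].
\]
\end{lemma}
\begin{proof}
We have exact sequences
\[
0 \to Z_j \to \C K_j \to B_{j-1} \to 0, \qquad 0 \to B_q \to Z_q \to A \to 0,
\]
and $Z_j = B_j$ for $j \neq q$. Induction from the two ends of the complex shows that all these families are $F$-Fredholm. Now apply Lemma \ref{split} and add the resulting identities.
\end{proof}

\subsection{Absorption of a scalar tuple}
For a family $B$ on a trivial bundle with fibre $H'$, we write $B^\infty = B \ot 1$ on $H' \ot \ell^2$.

\begin{lemma}\label{rotation}
Let $A$ and $B$ be $F$-Fredholm families on the trivial bundles with fibres $H$ and $H'$. Suppose that there are continuous families of isometries $v_k(x) : H' \ot \ell^2 \to H$, $k \geq 1$, with mutually orthogonal ranges, such that
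\[
\|A_i v_k - v_k B_i^\infty\| + \|A_i^* v_k - v_k (B_i^\infty)^*\| \longrightarrow 0
\]
uniformly on $X$, for all $i$. Then $A \simeq B \op A$.
\end{lemma}
\begin{proof}
For $s \in [k,k+1]$ put $v_s = (k+1-s)^{1/2} v_k + (s-k)^{1/2} v_{k+1}$. These isometries satisfy the same estimates as $s \to \infty$. Let $\theta : H' \ot \ell^2 \to H' \op (H' \ot \ell^2)$ be the shift unitary, which intertwines $B^\infty$ and $B \op B^\infty$. Then
\[
U_s = (1 \op v_s)\,\theta\, v_s^* + \big(0 \op (1 - v_s v_s^*)\big) : H \longrightarrow H' \op H
\]
is unitary and depends continuously on $(x,s)$. The estimates imply that $U_s A U_s^* \to B \op A$ uniformly on $X$. This gives a homotopy parametrized by $[1,\infty]$.
\end{proof}

The spectrum of a tuple does not vary continuously, so a family need not have a continuous choice of approximate eigenvalue. The second step of the next proof uses the topology of $X$ to produce one.

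\begin{prop}\label{absorb}
Every family $A : X \to \C F(F)$ satisfies $A \simeq A \op \ee$. Consequently $[X,\C F(F)] = M(X)$.
\end{prop}
\begin{proof}
\emph{Step 1.} Let $\C B$ be the separable unital $C^*$-algebra generated by all the $A_i(x)$ and the compact operators. Fix a vertex $x_0$. The joint approximate point spectrum of a commuting tuple is non-empty \cite{bunce}. Applying this in a faithful representation of the quotient of $\C B$ by the compact operators, we find a point $\mu \in \cc^n$ and a state of $\C B$ which vanishes on the compact operators and on each $(A_i(x_0) - \mu_i)^*(A_i(x_0) - \mu_i)$.

Let $\rho$ be the GNS representation of this state, and put $B = \rho(A)$. Since $\rho$ annihilates the compact operators, $B$ is $F$-invertible. The cyclic vector is a joint eigenvector of $B(x_0)$ with eigenvalue $\mu$. In particular $\mu \notin F$.

By Voiculescu's theorem \cite{voiculescu}, there is an isometry $v$ such that $av - v\rho^\infty(a)$ is compact for all $a \in \C B$, where $\rho^\infty$ is the infinite multiple of $\rho$. Divide $\rho^\infty$ into infinitely many copies of itself, and let $v_k$ be the restriction of $v$ to the $k$-th copy. Then $\|av_k - v_k\rho^\infty(a)\| \to 0$, uniformly for $a$ in any compact subset of $\C B$. Lemma \ref{rotation}, applied to $A$ and $B^\infty$, gives $A \simeq A \op B^\infty$. It remains to prove that $B^\infty \simeq B^\infty \op \ee$.

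\emph{Step 2.} The tuple $B(x_0)$ is upper triangular, with the one-dimensional tuple $\mu$ as its first diagonal entry. Scale the corner to zero as in Lemma \ref{split}, and then move $\mu$ to $\la^0$ in $\cc^n \setminus F$. This is a path of $F$-invertible tuples. By the homotopy extension property, $B$ is homotopic to a family $B'$ such that $B'(x_0)$ has the one-dimensional tuple $\la^0$ as an orthogonal summand.

Let $X_1,\ldots,X_r$ be the closed simplices of $X$. Each of them contracts to $x_0$ within $X$. Using the homotopy extension property again, we find maps $h_l : X \to X$, homotopic to the identity, with $h_l(X_l) = \{x_0\}$. Put
\[
B'' = \bigoplus_{l=1}^r B' \circ h_l.
\]
Then $B^\infty \simeq (B'')^\infty$. Moreover, for every $x \in X$ there is a unit vector $\xi$ with $B''_i(x)\xi = \la^0_i \xi$ and $B''_i(x)^*\xi = \overline{\la^0_i}\xi$ for all $i$.

\emph{Step 3.} For each $k$, choose a finite partition of unity $(f_{k,a})_a$ on $X$ and unit vectors $\xi_{k,a}$ which satisfy these eigenvalue equations up to $1/k$ on the support of $f_{k,a}$. Choose isometries $J_{k,a} : H \ot \ell^2 \to \ell^2$ with mutually orthogonal ranges. The isometries
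\[
v_k(x)\zeta = \sum_a f_{k,a}(x)^{1/2}\, \xi_{k,a} \ot J_{k,a}\zeta
\]
satisfy the hypotheses of Lemma \ref{rotation} for the families $(B'')^\infty$ and $\ee$. Hence $(B'')^\infty \simeq \ee \op (B'')^\infty$.
\end{proof}

\section{Toeplitz families}
In this section we construct the families which will generate $M(X)$. The first subsection explains how to pull back Hilbert modules along $\pi$. The second introduces the algebras of symbols. In the third we associate a family to each elliptic symbol and compute its index class.

\subsection{Pulling back along a finite map}
Let $P = \cc[z_1,\ldots,z_n]$ and $P_0 = \cc[u_1,\ldots,u_n]$, and embed $P_0$ in $P$ by $u = \pi(z)$. The ring $P$ is Cohen--Macaulay and finite over $P_0$. It is therefore projective over $P_0$, and free by the Quillen--Suslin theorem. Fix a basis, with $d$ elements say.

For a Hilbert space $N$ with a commuting tuple $u$, put
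\[
\pi^*N = P \ot_{P_0} N \cong N^d.
\]
The $z_i$ act by matrices whose entries are fixed polynomials in $u$, and $\pi(z)$ acts as $u$. The functor $\pi^*$ is exact and depends continuously on $u$.

\begin{lemma}\label{basechange}
Let $A$ be a commuting $n$-tuple on $N$ which commutes with $u$. There is a quasi-isomorphism
\[
K\big(u - \pi(A);N\big) \longrightarrow K(z - A;\pi^*N)
\]
which commutes with $A$ and is given by matrices of fixed polynomials in $u$ and $A$.
\end{lemma}
\begin{proof}
Denote the variables in the second factor of $P_0 \ot P$ and $P \ot P$ by $z'$. The Koszul complexes $K(u - \pi(z');P_0 \ot P)$ and $K(z - z';P \ot P)$ are both finitely generated free resolutions of $P$ over $P_0 \ot P$. They are therefore homotopy equivalent over this ring. Tensor such an equivalence with $N$, on which $z'$ acts as $A$.
\end{proof}

\begin{lemma}\label{null}
If one of $u_2,\ldots,u_n$ is invertible on $N$, then the constant family $\pi^*N$ is $F$-invertible and $[\pi^*N] = 0$.
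\end{lemma}
\begin{proof}
Suppose that $u_j$ is invertible. Scale the other coordinates to zero, and then join $u_j$ to $1$ by invertible operators. Along the resulting path of pull-backs, $p_j(z)$ is invertible. The end point is a multiple of a commuting tuple of $d \times d$ matrices with spectrum disjoint from $F$. Triangularize this tuple, apply Lemma \ref{split}, and move the diagonal entries to $\la^0$.
\end{proof}

\subsection{Symbols}\label{symbols}
Choose $R$ so large that $w : F \to \cc$ is an unramified covering over $\{|u_1| > R-1\}$. For $\ep > 0$ put
\[
\Om_\ep = \{|w| \leq R,\ |p_j| \leq \ep \text{ for all } j\}, \qquad \Om^\pa_\ep = \Om_\ep \cap \{|w| = R\}.
\]
These compact sets decrease, as $\ep \to 0$, to $F_R = F \cap \{|w| \leq R\}$ and $\pa F_R = F \cap \{|w| = R\}$. The curve $F$ is a product beyond $\pa F_R$. Together with the continuity of $K$-theory, this gives
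\begin{equation}\label{eq:limit}
\varinjlim_{\ep \to 0} K^0(X \times \Om_\ep, X \times \Om_\ep^\pa) = K^0(X \times F_R, X \times \pa F_R) = K^0_c(X \times F).
\end{equation}

Let $\C W$ be the Banach algebra of power series $\sum a_\alpha u^\alpha$ with $a_\alpha \in C(X)$ and
\[
\sum \|a_\alpha\| R^{\alpha_1} \ep^{\alpha_2 + \ldots + \alpha_n} < \infty.
\]
Define $\C W^\pa$ in the same way, but allow $\alpha_1$ to be negative. Then
\[
\C O = P \ot_{P_0} \C W \qquad \text{and} \qquad \C O^\pa = P \ot_{P_0} \C W^\pa
\]
are commutative Banach algebras. Their maximal ideal spaces are $X \times \Om_\ep$ and $X \times \Om^\pa_\ep$, and $\C O[1/w]$ is dense in $\C O^\pa$.

A \emph{triple} $(V,W,\ph)$ consists of finitely generated projective $\C O$-modules $V,W$ and an isomorphism $\ph : V \ot \C O^\pa \to W \ot \C O^\pa$. The relative group $K(\C O,\C O^\pa)$ is the monoid of isomorphism classes of triples, modulo the triples $(V,V,\ph)$ with $\ph$ homotopic to the identity \cite[Chapter II]{karoubi}.

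By the Novodvorskii--Taylor theorem \cite{taylorIII}, the Gelfand transform of a commutative Banach algebra induces isomorphisms on the topological groups $K_0$ and $K_1$. The exact sequence of the relative group and the five lemma now give
\begin{equation}\label{eq:gelfand}
K(\C O,\C O^\pa) \cong K^0(X \times \Om_\ep, X \times \Om_\ep^\pa).
\end{equation}
We normalize this isomorphism so that a triple is sent to the Euler class $[\ph]$ of $V \to W$, placed in degrees $1$ and $0$.

A homomorphism $\ph : V \to W$ over $\C O$ is called \emph{elliptic} if it becomes invertible over $\C O^\pa$.

\subsection{Kernels of Toeplitz operators}
Let $\sC_r$ be the Hilbert space with orthogonal basis $u^k$, $k \in \zz$, where $\|u^k\| = r^k$. Let $\sD_r$ be the closed span of the $u^k$ with $k \geq 0$, and put $\sD_r^- = \sC_r/\sD_r$. Multiplication by $u$ acts on all three spaces with norm $r$, and it is invertible on $\sC_r$. We put $N_r = \sD_r^{\ot (n-1)}$, with its tuple $(u_2,\ldots,u_n)$.

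For any Hilbert space $N$ with a commuting tuple $(u_2,\ldots,u_n)$, define
\[
\C T(N) = \pi^*(\sD_R^- \ot N),
\]
where $u_1$ acts on the first factor. Suppose that $\|u_j\| \leq \ep$ for $j \geq 2$. Then $\C O$ acts on the trivial bundle with fibre $\C T(N)$. Hence $V \ot_{\C O} \C T(N)$ is a family for each finitely generated projective module $V$.

An elliptic map $\ph : V \to W$ acts invertibly on the $\C O^\pa$-module $\pi^*(\sC_R \ot N)$. It therefore acts surjectively on the quotient $\C T(N)$, and
\[
Q(\ph,N) = \operatorname{Ker}\big(\ph : V \ot_{\C O} \C T(N) \to W \ot_{\C O} \C T(N)\big)
\]
is a family. We write $Q(\ph) = Q(\ph,N_\ep)$.

\begin{lemma}\label{toeplitz}
\begin{enumerate}
\item If the tuple on $N$ is invertible (Fredholm), then $Q(\ph,N)$ is $F$-invertible ($F$-Fredholm).
\item The class $[Q(\ph)]$ is constant along paths of elliptic maps, and $[Q(\psi\ph)] = [Q(\ph)] + [Q(\psi)]$.
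\item The class $\chi_F(Q(\ph))$ is the image of $[\ph]$ under \eqref{eq:limit}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $x \in X$. The tuple $p(z)$ acts as $(u_2,\ldots,u_n)$. Let $N_0$ be the Koszul homology of this tuple on $N$. It is finite dimensional, and the $u_j$ act on it as zero. The Koszul homology of $p(z)$ on $V \ot \C T(N)$ is $V \ot \C T(N_0)$, and similarly for $W$.

The projection of $\pi^*(\sC_R \ot N_0)$ onto $\C T(N_0)$ commutes with $\C O^\pa$ modulo compact operators. The compression of $\ph^{-1}$ is thus a parametrix for $\ph : V \ot \C T(N_0) \to W \ot \C T(N_0)$. By the long exact sequence, the homology of $p(z)$ on $Q(\ph,N)$ is finite dimensional. It vanishes if $N_0 = 0$.

(2) A path of elliptic maps gives a family over $X \times [0,1]$. Since $\ph$ acts surjectively, there is an exact sequence $0 \to Q(\ph) \to Q(\psi\ph) \to Q(\psi) \to 0$, to which Lemma \ref{split} applies.

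(3) Choose $R' \in (R-1,R)$ such that $\ph(x,\la)$ is invertible whenever $\la \in F$ and $R' \leq |w(\la)| \leq R$. Let $\C O_x$ be the algebra $\C O$ for the one point space $\{x\}$. The homology of $K(z - \la;\C T(N_\ep))$ is a module over $\C O_x/(z - \la)$. This ring is zero if $\la \notin \Om_\ep$. Otherwise its only maximal ideal is given by evaluation at $\la$.

For $\la \in F$ with $|w(\la)| \geq R'$, the map $\ph$ is therefore invertible over this ring. It follows that $K(z - \la;Q(\ph))$ is exact for such $\la$.

Next let $\la \in F_{R'}$. By Lemma \ref{basechange}, the homology of $K(z-\la;\C T(N_\ep))$ is that of the tuple $(u_1 - w(\la),u_2,\ldots,u_n)$ on $\sD_R^- \ot N_\ep$. It is one-dimensional and lies in degree $1$. These spaces form a line bundle over $F_{R'}$. The bundle is trivial, because $F_{R'}$ has the homotopy type of a graph.

Over $X \times F_{R'}$, the complexes $K(z-\la;V \ot \C T(N_\ep))$ and $K(z-\la;W \ot \C T(N_\ep))$ thus have the homology bundles $V$ and $W$, in degree $1$. The induced map is $\ph(x,\la)$. Both complexes are linked to their homology by canonical truncation, naturally in $\ph$. Hence $K(z-\la;Q(\ph))$ is linked by quasi-isomorphisms to $V \to W$ in degrees $1$ and $0$.
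\end{proof}

\section{The classification theorem}
In this section we prove Theorem \ref{main}. We first replace the Koszul complex of a family, near $F$, by a complex of Toeplitz families. We then glue this replacement into a resolution of the family itself. The theorem is deduced in the third subsection, and the last one contains the counterexample for surfaces.

Fix a family $A : X \to \C F(F)$. Choose $R$ as in Section \ref{symbols}, and larger than $\|w(A(x))\|$ and $\|p_j(A(x))\|$ for all $x$ and $j$. By compactness, for all sufficiently small $\ep < R$ the complex $K(z - A(x))$ is Fredholm for $(x,z) \in X \times \Om_\ep$. It is exact over $X \times \Om_\ep^\pa$, since $|w| = R$ there. Fix such an $\ep$, and let
\[
\chi_\ep(A) \in K^0(X \times \Om_\ep, X \times \Om^\pa_\ep)
\]
be the Euler class of this complex. Its image under \eqref{eq:limit} is $\chi_F(A)$.

\subsection{Finite models}
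We now allow the coefficients $a_\alpha$ in the definition of $\C O$ to be continuous families of bounded operators between Hilbert spaces. We refer to the resulting elements as \emph{operators over $\C O$}. The differential of $K(z - A)$ is an example.

An operator over $\C O$ has a right inverse over $\C O$ if its value at every point of $X \times \Om_\ep$ is surjective. This follows from Allan's local principle \cite{allan}. That principle states that an element of a unital Banach algebra is right invertible if it is so modulo the closed ideal generated by each maximal ideal of a closed unital central subalgebra. Here the central subalgebra is $\C O$. The quotient maps are the point evaluations, because finite sums of elements of $\C O$ times constant operators are dense.

\begin{lemma}\label{finite}
There is a complex $L$ of finitely generated projective $\C O$-modules and a chain map $L \to K(z - A)$ over $\C O$ whose mapping cone has a contraction over $\C O$. If $A$ is $F$-invertible and $\ep$ is small, we may take $L = 0$.
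\end{lemma}
\begin{proof}
Write $G_j = K_j \op L_{j-1}$ for the terms of the cone and $b$ for its differential. Suppose that we have constructed free modules $L_0,\ldots,L_{j-1}$ and operators $h_q$ over $\C O$, for $q < j$, such that $bh_q + h_{q-1}b = 1$ on $G_q$. Put $e = 1 - h_{j-1}b$ on $G_j$. Then $be = 0$ and $e^2 = e$, and at each point the range of $e$ is the space of cycles.

Suppose that $j \leq n$. At each point the boundaries have finite codimension in the cycles. Surjectivity is an open condition and $X \times \Om_\ep$ is compact. We can therefore find a constant map $v : \cc^k \to G_j$ such that
\[
(b, ev, 1-e) : K_{j+1} \op \cc^k \op G_j \longrightarrow G_j
\]
is surjective at every point. Let $(r_1,r_2,r_3)$ be a right inverse over $\C O$. Multiplying by $e$ on the left, we get $e = br_1 + evr_2$. Put $L_j = \C O^k$, define the differential of the cone on $L_j$ to be $ev$, and put $h_j = (r_1,r_2)e$. Then $bh_j = e$, which completes the induction step.

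For $j = n+1$ we have $G_{n+1} = L_n$, so $e$ is an idempotent matrix over $\C O$. We finish by taking $L_{n+1} = eL_n$ and $h_{n+1} = e$.

If $A$ is $F$-invertible, then $K(z - A)$ is exact on $X \times \Om_\ep$ for small $\ep$. We can then take $k = 0$ at each step.
\end{proof}

The complex $L$ is exact at every point of $X \times \Om_\ep^\pa$, and $\chi(L) = \chi_\ep(A)$. We call a complex \emph{elementary} if it has the form $Y \xrightarrow{1} Y$, with $Y$ a finitely generated projective $\C O$-module.

\begin{lemma}\label{lattice}
After adding elementary complexes to $L$, there is a chain map $\ph : L \to L'$ to a finite sum of elementary complexes such that every component $\ph_j$ is elliptic. Moreover,
\begin{equation}\label{eq:class}
\chi_\ep(A) = -\sum_j (-1)^j [\ph_j].
\end{equation}
\end{lemma}
\begin{proof}
The complex $L \ot \C O^\pa$ is exact modulo every maximal ideal, and hence split exact. Its modules of cycles $Z_j$ therefore satisfy
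\[
Z_j \op \big((L_{j-1} \op L_{j-3} \op \ldots) \ot \C O^\pa\big) \cong Y_j \ot \C O^\pa,
\]
where $Y_j = L_j \op L_{j-2} \op \ldots$. For each $j$ with $0 \leq j \leq n$, add to $L$ the elementary complex on $L_{j-1} \op L_{j-3} \op \ldots$ in degrees $j+1$ and $j$. The cycles of the new complex over $\C O^\pa$ are isomorphic to $Y_j \ot \C O^\pa$. Hence the new complex is isomorphic over $\C O^\pa$ to the sum $L'$ of the elementary complexes on the $Y_j$.

A chain map $L \to L'$ is the same as an arbitrary collection of module maps $L_j \to Y_j$. Since $\C O[1/w]$ is dense in $\C O^\pa$, we can approximate our isomorphism by an isomorphism of the form $w^{-k}\ph$, where $\ph$ is a chain map over $\C O$. The components of $\ph$ are elliptic.

Finally, $L'$ is exact, so $\chi(\Cone \ph) = -\chi(L)$. The cone is filtered by the two-term complexes $\ph_j$ in degrees $j+1$ and $j$. This gives \eqref{eq:class}.
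\end{proof}

\subsection{The resolution}
For a Hilbert space $N$ with a commuting tuple $(u_2,\ldots,u_n)$, put
\[
K_A(N) = K\big(z - A;\C T(N) \ot H\big).
\]
We regard this as a complex of families by means of the tuple $z$. Its terms are then constant families, and only its differential depends on $A$. If $N$ is a complex, we take the total complex. The functor $K_A$ preserves quasi-isomorphisms, as one sees by filtering by the Koszul degree.

\begin{lemma}\label{taylor}
The complex $K_A(N_R)$ represents $A$ in degree $1$.
\end{lemma}
\begin{proof}
The tuples $z$ and $A$ induce the same operators on homology. By Lemma \ref{basechange}, it is enough to consider the Koszul complex of $u - \pi(A)$ on $\sD_R^- \ot N_R \ot H$, with the action of $A$.

For an operator $a$ on $H$ with $\|a\| < R$, we have the exact sequences
\[
\begin{split}
& 0 \longrightarrow \sD_R \ot H \xrightarrow{\ u - a\ } \sD_R \ot H \longrightarrow H \longrightarrow 0, \\
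& 0 \longrightarrow H \longrightarrow \sD_R^- \ot H \xrightarrow{\ u - a\ } \sD_R^- \ot H \longrightarrow 0.
\end{split}
\]
The unlabelled maps are $\sum_k u^k \ot \xi_k \mapsto \sum_k a^k\xi_k$ and $\xi \mapsto \sum_{k \geq 1} u^{-k} \ot a^{k-1}\xi$. They depend continuously on $a$ and commute with its commutant. Use the first sequence, with $a = p_j(A)$, to eliminate $u_2,\ldots,u_n$ one at a time. Then use the second sequence with $a = w(A)$.
\end{proof}

\begin{prop}\label{resolution}
With $\ph$ as in Lemma \ref{lattice}, we have
\[
[A] + \sum_{j \text{ even}} [Q(\ph_j)] = \sum_{j \text{ odd}} [Q(\ph_j)]
\]
in $M(X)$. If $A$ is $F$-invertible, then $[A] = 0$.
\end{prop}
\begin{proof}
Let $\sA$ be the Hilbert space with orthogonal basis $u^k$, $k \in \zz$, where $\|u^k\| = \max(R^k,\ep^k)$. Multiplication by $u$ is invertible on $\sA$. Splitting a Laurent series into its positive and negative parts shows that
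\[
0 \longrightarrow \sD_R \longrightarrow \sD_\ep \op \sA \longrightarrow \sC_\ep \longrightarrow 0
\]
is exact. The maps are $f \mapsto (f,f)$ and $(f,g) \mapsto f - g$.

Let $\Gamma$ be the $(n-1)$-fold tensor power of the complex $\sD_\ep \op \sA \to \sC_\ep$, placed in degrees $0$ and $-1$. Exact complexes of Hilbert spaces split, so $N_R \to \Gamma$ is a quasi-isomorphism. By Lemma \ref{taylor}, the complex $K_A(\Gamma)$ represents $A$ in degree $1$.

As a graded module, $\Gamma = \Gamma' \op N_\ep$, where $\Gamma'$ is the sum of the tensor products with at least one factor $\sA$ or $\sC_\ep$. Note that $\Gamma'$ is a subcomplex. The differential of $K_A(\Gamma)$ thus has the form
\[
\begin{pmatrix} b' & c \\ 0 & b \end{pmatrix} \quad \text{on} \quad K_A(\Gamma') \op K_A(N_\ep).
\]
By Lemma \ref{null}, the terms of $K_A(\Gamma')$ are $F$-invertible and have class zero. The terms of $K_A(N_\ep)$ are not $F$-Fredholm, and we shall replace them.

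Operators over $\C O$ act on the spaces $\C T(N_\ep) \ot E$, for Hilbert spaces $E$, and they commute with $z$. Lemma \ref{finite} therefore gives a quasi-isomorphism $L \ot \C T(N_\ep) \to K_A(N_\ep)$. Let $\C Q$ be the kernel of the surjective chain map
\[
\ph : L \ot \C T(N_\ep) \longrightarrow L' \ot \C T(N_\ep).
\]
Its terms are the families $Q(\ph_j)$. The target is contractible, so we obtain a quasi-isomorphism $\iota : \C Q \to K_A(N_\ep)$ which commutes with $z$.

Let $b_{\C Q}$ be the differential of $\C Q$. Equip $\C K = K_A(\Gamma') \op \C Q$ with the differential
\[
\begin{pmatrix} b' & c\iota \\ 0 & b_{\C Q} \end{pmatrix}.
\]
By the five lemma, $1 \op \iota : \C K \to K_A(\Gamma)$ is a quasi-isomorphism. Hence $\C K$ represents $A$ in degree $1$. All its terms are $F$-Fredholm, so the first assertion follows from Lemma \ref{euler}. The second is the case $L = 0$.
\end{proof}

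\begin{corollary}\label{group}
The monoid $M(X)$ is a group.
\end{corollary}
\begin{proof}
By Theorem \ref{resolution}, it suffices to find an inverse of each $[Q(\ph)]$. Put
\[
N' = \sC_\ep \ot \sD_\ep^{\ot(n-2)}, \qquad N'' = \sD^-_\ep \ot \sD_\ep^{\ot(n-2)}.
\]
The tuple on $N'$ is invertible, and the tuple on $N'' = N'/N_\ep$ is Fredholm. The snake lemma gives an exact sequence
\[
0 \to Q(\ph) \to Q(\ph,N') \to Q(\ph,N'') \to 0.
\]
The middle term is $F$-invertible by Lemma \ref{toeplitz}, so its class is zero. Lemma \ref{split} now shows that $[Q(\ph,N'')]$ is the required inverse.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For any $R$ and $\ep$ as in Section \ref{symbols}, we construct a homomorphism
\[
\Theta : K^0(X \times \Om_\ep, X \times \Om^\pa_\ep) \longrightarrow M(X).
\]
By \eqref{eq:gelfand}, we may define it on triples $(V,W,\ph)$. Choose a ball around $\ph$ which consists of isomorphisms over $\C O^\pa$. Choose an element $w^{-k}\psi$ of this ball with $\psi$ defined over $\C O$. Using Corollary \ref{group}, put
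\[
\Theta(V,W,\ph) = [Q(\psi)] - [Q(w^k \cdot 1_V)].
\]
Let $w^{-k'}\psi'$ be another choice, with $k' \geq k$. Then $w^{k'-k}\psi$ and $\psi'$ are joined by a segment of elliptic maps. Lemma \ref{toeplitz} (2) shows that the two choices give the same value.

It follows that $\Theta$ is locally constant in $\ph$. It is also additive and invariant under isomorphisms, and it vanishes on $(V,V,1)$. Hence it descends to $K(\C O,\C O^\pa)$. For elliptic $\ph$ we have $\Theta[\ph] = [Q(\ph)]$.

By Lemma \ref{toeplitz} (3), the composition $\chi_F \circ \Theta$ is the restriction map to $K^0_c(X \times F)$. In view of \eqref{eq:limit}, this proves that $\chi_F$ is surjective.

Now let $A$ be a family, and choose $R$ and $\ep$ as at the beginning of this section. Theorem \ref{resolution} and \eqref{eq:class} combine to give
\[
[A] = \Theta\big(\chi_\ep(A)\big).
\]
If $\chi_F(A) = 0$, then \eqref{eq:limit} shows that $\chi_\ep(A) = 0$ for small $\ep$. Hence $[A] = 0$. Thus $\chi_F$ is an isomorphism of groups, and Theorem \ref{absorb} gives the first assertion.

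Finally, fix a base point $A^0$ and let $k \geq 1$. The reduced part of $\chi_F$ is a homomorphism
\[
\pi_k(\C F(F),A^0) \longrightarrow K_c^{-k}(F).
\]
An element of its kernel is freely homotopic to a constant map, and is therefore trivial. Every class in the target is attained by a map from $S^k$ to the component of $A^0$, and such a map is homotopic to a based one. The homomorphism is thus bijective. The one point compactification of $F$ is a connected two-dimensional complex. Hence $K^0_c(F) = H^2_c(F;\zz)$ and $K^{-1}_c(F) = H^1_c(F;\zz)$. \qed

\subsection{Example: A quadric surface}\label{quadric}
Let $F = \{z_1^2 + z_2^2 + z_3^2 = 1\} \subseteq \cc^3$. This surface is diffeomorphic to the tangent bundle of $S^2$, so $K^0_c(F) \cong \zz^2$.

Suppose that $A - \la$ is Fredholm for all $\la \in F$. Near each point of $F$, the complex $K(A - \la)$ is quasi-isomorphic to a holomorphic complex of finite rank \cite{eschput}. The points of $F$ at which it fails to be exact therefore form a compact analytic subset of $\cc^3$, and such a set is finite. Since $F$ is connected, $\chi_F(A)$ is a multiple of the Bott class of a small ball in $F$. Thus $\chi_F$ is not surjective, even when $X$ is a point.

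\section{The joint torsion}
In this section we specialize to the coordinate axes. We first verify that the square of the joint torsion is continuous. We then put every family in a normal form, on which the joint torsion can be read off from Theorem \ref{lefschetz}.

\subsection{Continuity}
The next lemma is a version for continuous parameters of the analyticity theorem of Kaad and Nest \cite{kaadnestI}. Since we disregard signs, the proof is short.

\begin{lemma}\label{continuity}
For every family $A : X \to \C J_m$ and all $i,j \leq m$, the function $x \mapsto \tau_{i,j}(A(x))^2$ is continuous.
\end{lemma}
\begin{proof}
The proof of Lemma \ref{finite}, with $C(X)$ in place of $\C O$, gives a complex $L$ of vector bundles and a homotopy equivalence $L \to K(i(A))$. Transport $A_i$ to an endomorphism $a_i$ of $L$. We obtain a homotopy equivalence $\Cone(a_i) \to K(A)$ which induces an isomorphism between the long exact sequences of the two cones.

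The determinant line bundle of $\Cone(a_i)$ is $\det L \ot (\det L)^{-1}$, so it is canonically trivial. The isomorphism between the determinant of a finite dimensional complex and the determinant of its homology is compatible, up to sign, with long exact sequences \cite{knudsmumf}. In each fibre, the canonical trivialization therefore corresponds, up to sign, to the isomorphism $\det H_+(A) \to \det H_-(A)$ defined by $i(A)$.

Do the same for $j$. The composite homotopy equivalence
\[
\Cone(a_i) \longrightarrow K(A) \longrightarrow \Cone(a_j)
\]
is a continuous quasi-isomorphism between complexes of vector bundles. Its determinant, taken in the canonical trivializations, is a continuous function from $X$ to $\cc^*$. This function or its inverse, according to the convention used for determinant lines, agrees at each point with $\pm\tau_{i,j}(A(x))$.
\end{proof}

\subsection{Normal forms}
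Let $F = F^{(m)}$, and let $\ell_j$ denote the $j$-th axis.

For a vector bundle $V$ over $X$ with an automorphism $g$, let $\beta(V,g) \in K^0_c(X \times \cc^*)$ be the Euler class of the complex $g - \la : V \to V$. We have
\[
K^0_c(X \times \cc^*) \cong K^{-1}(X \times S^1) \cong K^0(X) \op K^{-1}(X).
\]
The first isomorphism compares the map $g - \la$ on a large circle with the same map on a small circle. On the former it is homotopic to $\la \cdot 1_V$, and on the latter to $g$. We may therefore normalize the composite isomorphism so that $\beta(V,g)$ corresponds to $([V],[g])$.

The restriction from $K^*_c(X \times F)$ to $K^*(X \times \{0\})$ is zero, since it factors through a closed half-line. The exact sequence of the pair $(X \times F,X \times \{0\})$ thus reduces to
\[
0 \to K^{-1}(X) \to \bigoplus_{j=1}^m K^0_c\big(X \times (\ell_j \setminus \{0\})\big) \to K^0_c(X \times F) \to 0.
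\]
Up to a common sign, the first map is the diagonal embedding into the summands $K^{-1}(X)$. Hence
\begin{equation}\label{eq:axes}
K^0_c(X \times F) \cong K^0(X)^m \op \big(K^{-1}(X)^m / \text{diagonal}\big).
\end{equation}

\begin{definition}
Let $A : X \to \C J_m$ be a family. Let $(\alpha_1,\ldots,\alpha_m;\gamma_1,\ldots,\gamma_m)$ represent $\chi_F(A)$ under \eqref{eq:axes}. We put
\[
\kappa_{i,j}(A) = \gamma_i - \gamma_j \in K^{-1}(X).
\]
\end{definition}

Let $E_j(V,g)$ be the family on $V \ot N_1$ whose $j$-th entry is $g \ot 1$ and whose other entries are the $n-1$ unilateral shifts. Let $E'_j(V)$ be obtained from $E_j(V,1)$ by replacing one of the shifts by its adjoint.

\begin{proof}[Proof of Theorem \ref{mainjoint}]
Property (1) is clear from the definition.

For $\la \in \ell_i$ with $i \neq j$, the $j$-th entry of $E_j(V,g) - \la$ is invertible, so the Koszul complex is exact. For $\la \in \ell_j$, the Koszul complex is quasi-isomorphic to $g - \la_j : V \to V$. Thus $\chi_F(E_j(V,g))$ has the components $\alpha_j = [V]$ and $\gamma_j = [g]$, and all other components vanish. In the same way, the only non-zero component of $\chi_F(E'_j(V))$ is $\alpha_j = -[V]$.

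Every element of \eqref{eq:axes} is a sum of such classes. By Theorem \ref{main}, every family $A$ is therefore homotopic in $\C J_m$ to a family
\begin{equation}\label{eq:normal}
B = \bigoplus_{j=1}^m \big(E_j(V_j,g_j) \op E'_j(W_j)\big).
\end{equation}

We have $H_+(j(B)) = V_j$ and $H_-(j(B)) = W_j$, and $B_j$ acts on these bundles as $g_j$ and $1$. The index bundle of $j(A)$ is thus $[W_j] - [V_j] = -\alpha_j$. Property (3) now follows from Theorem \ref{main} and \eqref{eq:axes}.

The tuple $B$ is invertible, since each of its summands has an invertible entry. Theorem \ref{lefschetz} gives
\[
\tau_{i,j}(B) = \frac{\det g_i}{\det g_j}.
\]
This function represents $\det \kappa_{i,j}(A)$. Applying Lemma \ref{continuity} to the homotopy from $A$ to $B$, we obtain property (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Assertion (1) is Theorem \ref{mainjoint} for a point.

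For $X = S^1$, the group $K^0(S^1)$ is $\zz$, and the winding number of the determinant identifies $K^{-1}(S^1)$ with $\zz$. By Theorem \ref{mainjoint} (2), the class $\kappa_{i,j}$ then becomes $\omega_{i,j}$. So $(\omega_{1,2},\ldots,\omega_{1,m})$ classifies free loops in each component and takes all values in $\zz^{m-1}$. It is a homomorphism on the fundamental group, and a loop which is freely null-homotopic is null-homotopic. This proves (2).

By (2), the winding number of $\sigma$ equals $\sum_j k_j\omega_{1,j}$ for unique integers $k_j$. The function in (3) then has winding number zero on every loop. It therefore has a continuous logarithm on each of the families in question.
\end{proof}

\begin{thebibliography}{99}
\bibitem{allan} G. R. Allan, \emph{Ideals of vector-valued functions}, Proc. London Math. Soc. (3) \textbf{18} (1968), 193--216.
\bibitem{atiyah} M. F. Atiyah, \emph{$K$-theory}, Benjamin, 1967.
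\bibitem{atiyahbott} M. F. Atiyah and R. Bott, \emph{On the periodicity theorem for complex vector bundles}, Acta Math. \textbf{112} (1964), 229--247.
\bibitem{bass} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.
\bibitem{bunce} J. Bunce, \emph{The joint spectrum of commuting nonnormal operators}, Proc. Amer. Math. Soc. \textbf{29} (1971), 499--505.
\bibitem{carpinc} R. Carey and J. Pincus, \emph{Joint torsion of Toeplitz operators with $H^\infty$ symbols}, Integral Equations Operator Theory \textbf{33} (1999), 273--304.
\bibitem{curto} R. E. Curto, \emph{Fredholm and invertible $n$-tuples of operators. The deformation problem}, Trans. Amer. Math. Soc. \textbf{266} (1981), 129--159.
\bibitem{dadeil} M. Dadarlat and S. Eilers, \emph{Asymptotic unitary equivalence in $KK$-theory}, $K$-Theory \textbf{23} (2001), 305--322.
\bibitem{douglas} R. G. Douglas, \emph{The relation of Ext to $K$-theory}, Symposia Mathematica XX, Academic Press, 1976.
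\bibitem{eschput} J. Eschmeier and M. Putinar, \emph{Spectral decompositions and analytic sheaves}, Oxford University Press, 1996.
\bibitem{kaad} J. Kaad, \emph{Joint torsion of several commuting operators}, arXiv:1011.0356.
\bibitem{kaadnestI} J. Kaad and R. Nest, \emph{Canonical holomorphic sections of determinant line bundles}, arXiv:1403.7937.
\bibitem{kaadnestII} J. Kaad and R. Nest, \emph{Tate tame symbol and the joint torsion of commuting operators}, arXiv:1408.3851.
\bibitem{karoubi} M. Karoubi, \emph{$K$-theory. An introduction}, Springer, 1978.
\bibitem{knudsmumf} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I: Preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.
\bibitem{kuiper} N. H. Kuiper, \emph{The homotopy type of the unitary group of Hilbert space}, Topology \textbf{3} (1965), 19--30.
\bibitem{levy} R. N. Levy, \emph{Algebraic and topological $K$-functors of commuting $n$-tuple of operators}, J. Operator Theory \textbf{21} (1989), 219--253.
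\bibitem{llw} C. Li, G. Li and K. Wang, \emph{Path components of almost doubly commuting Fredholm tuples}, arXiv:2611.15994.
\bibitem{migler} J. Migler, \emph{Joint torsion equals the determinant invariant}, arXiv:1403.4882.
\bibitem{segal} G. Segal, \emph{Fredholm complexes}, Quart. J. Math. Oxford (2) \textbf{21} (1970), 385--402.
\bibitem{taylorI} J. L. Taylor, \emph{A joint spectrum for several commuting operators}, J. Funct. Anal. \textbf{6} (1970), 172--191.
\bibitem{taylorII} J. L. Taylor, \emph{The analytic-functional calculus for several commuting operators}, Acta Math. \textbf{125} (1970), 1--38.
\bibitem{taylorIII} J. L. Taylor, \emph{Topological invariants of the maximal ideal space of a Banach algebra}, Advances in Math. \textbf{19} (1976), 149--206.
\bibitem{voiculescu} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.
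\end{thebibliography}

\end{document}
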